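# Recovering the spacetime metric from a finite galaxy catalogue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Redshifts, distances and number counts determine a spherically symmetric dust metric without any assumption of homogeneity. Existing inversions differentiate the data, need special treatment at the origin and at the maximum of the area distance, and come with no error bound. We give a procedure, valid for any given cosmological constant, that uses only sums over the individual sources. We prove that it converges uniformly through the maximum, and that no procedure converges at a faster rate. For a Poisson catalogue of order $N$ sources with noisy distances, and profiles with $k$ bounded derivatives, the optimal errors inside the maximum are $N^{-1/2}$ for the mass and $N^{-(k+1)/(2k+3)}$ for the curvature function. Beyond the maximum both become $N^{-(k+1)/(2k+5)}$. We then drop the symmetry and solve explicitly for the geometry and density along each light ray. We obtain a necessary and sufficient condition on the data, and a sharp stability exponent that is set by the share of the focusing due to shear.

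## 1. Introduction

Cosmological data are normally interpreted within a homogeneous model. To test that model at the level of the metric, one must infer the geometry from the observations without assuming it. Since every survey is finite, one must also know how well this can be done.

The programme began with Kristian and Sachs [1], and Ellis *et al* [2] developed it for ideal data in a general spacetime. Mustapha, Hellaby and Ellis [3] showed how distances and number counts select a Lemaître–Tolman–Bondi (LTB) model. Lu and Hellaby [4] turned this into a numerical procedure for $\Lambda=0$ and tested it on accurate artificial data. Their method uses two derivatives of the area distance $R(z)$, with matched series at the origin and at the maximum of $R$, where the equations are singular. McClure and Hellaby [5] added noise. They found the integration of the mass and curvature functions unstable beyond the maximum, and called for an alternative method there.

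Later work included $\Lambda$ [6], bridged the maximum with polynomial fits [7], and replaced counts by ages [8]. Yoo [9] proved that an integral condition from [3] is necessary and sufficient for a regular solution with exact isotropic data. Van der Walt and Bishop [10] used an affine radial coordinate, which stays regular at the maximum. Bester, Larena and Bishop [11] built a Bayesian reconstruction on that formulation. Without symmetry, Koksbang and Heinesen [12] have expressed the focusing of light through derivatives of the distance and of a separately measured expansion rate. Barbosa [13] has given an integration scheme on past light cones with the area distance as coordinate, which confines it to the region inside the maximum.

To our knowledge, none of this work bounds the error of a reconstruction in terms of the size of the catalogue. Nor does it decide whether the loss of accuracy beyond the maximum belongs to the methods or to the problem. Theorems 1 and 2 below settle both questions for the data used in [4, 5]. Theorems 3 and 4 extend Yoo's criterion to light rays in a dust spacetime with no symmetry, and give the sharp stability exponent there. Our statistical tools, kernel weights [14] and the two-point testing bound [15], are standard.

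## 2. The LTB model and its null cone solution

### 2.1 The past null cone and the observables

With $G=c=1$, the metric and field equations are

$$ds^2=-dt^2+\frac{(\partial_rR)^2}{W^2}dr^2+R^2d\Omega^2,\qquad W(r)=\sqrt{1+2E(r)}>0,$$

$$\dot R^2=\frac{2M}{R}+W^2-1+\frac{\Lambda R^2}{3},\qquad 4\pi\rho R^2\partial_rR=\frac{dM}{dr}.\tag{1}$$

As in [3, 4], we choose $r$ so that the central observer's past null cone is $t=t_0-r$. Then $\partial_rR=W$ on the cone. From now on all quantities are evaluated on the cone as functions of $z\in[0,Z]$, and **a prime means $d/dz$**.

Write $u=1+z$ and $U=\dot R$. Let $\lambda$ be the affine parameter, with $dr=u\,d\lambda$, and let $H_\parallel>0$ be the radial expansion rate. Define

$$f=\lambda'=\frac1{u^2H_\parallel},\qquad g=\frac{4\pi\rho}{H_\parallel},\qquad P=\frac{dR}{d\lambda}=u(W-U).$$

The observables are $R$ and the rest mass per unit redshift, $m=4\pi\mu n=gR^2/u$. Here $\mu$ is the mass per source and $n$ is the count per steradian per unit redshift. The null Raychaudhuri equation and (1) give [3, 9]

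$$R'=fP,\qquad P'=-gR=-\frac{um}{R},\qquad M'=mW,\tag{2}$$

with $R(0)=0$ and $P(0)=1$. For positive density $P$ decreases strictly. Its zero $z_m$ is the maximum of $R$, where the cone crosses the apparent horizon.

### 2.2 Solution by quadratures

Put $V=R(W+U)/u$. By (1),

$$2M=R-\frac{\Lambda R^3}{3}-PV,\qquad RW=\frac{uV}2+\frac{RP}{2u},\qquad RU=\frac{uV}2-\frac{RP}{2u}.\tag{3}$$

Differentiate the first relation and use (2). The terms $umV/R$ cancel, leaving $PV'=P[(1-\Lambda R^2)f-m/u]$. Since $P$ has only one zero,

$$V=\int_0^z(1-\Lambda R^2)f\,dy-T,\qquad T=\int_0^z\frac mu\,dy,\qquad r=\int_0^zuf\,dy.\tag{4}$$

The formula for $V$ is the integrated form of a known hypersurface equation of the affine-null formulation [10, 11, 16].

Conversely, take smooth positive $f,g$, and define $R,P$ by (2) and the other functions by (3) and (4). Suppose that $R>0$ for $z>0$ and that $W>0$. Reversing the calculation gives $M'=mW$. Evolve each shell by $\ddot R=-M/R^2+\Lambda R/3$ from the values $(R,U)$ at $t=t_0-r$. Then $\partial_rR=P/u+U=W$ there, so we have an LTB model near this null cone.

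The true redshift factor $u_*$ of this model obeys $d[u_*(W-U)]/dr=-4\pi\rho Ru_*$, and so does $u$. Hence $(W-U)\,d\ln(u_*/u)/dr=0$, and $u_*=u$. We may therefore specify models by $(f,g)$.

### 2.3 The apparent horizon

By (3), the horizon relation $2M=R-\Lambda R^3/3$ of [17] holds at $z_m$ for every choice of $\Lambda$. These data therefore do not measure $\Lambda$, as noted in [11], and we take it as given.

On an interval not containing $z_m$, equations (2) and (3) give

$$\left[\frac{2M}{P}\right]_{z_a}^{z_b}=\int_{z_a}^{z_b}m\left(\frac1u+\frac{u\,(1-\Lambda R^2/3)}{P^2}\right)dy.\tag{5}$$

No derivative of the data appears. Inside the horizon, (5) with $z_a=0$ determines $M$. Outside, it leaves one constant free. That constant is a shift $\Delta$ in $V$, under which

$$\delta M=-\tfrac12P\Delta,\qquad \delta W=\frac{u\Delta}{2R}.\tag{6}$$

This is the growing mode found in [5], whose equation reads $\delta M'=(P'/P)\,\delta M$ in our variables. The difficulty at the horizon thus lies in estimating one number.

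## 3. Reconstruction procedure

### 3.1 The models and the data

Fix a unit of length, an integer $k\ge0$ and a constant $B$. Let $\mathcal C_k$ be the class of models with smooth $f,g$ such that, on $[0,Z]$,

$$f,g\ge\frac1B,\qquad |f^{(j)}|,|g^{(j)}|\le B\quad(0\le j\le k),\qquad \frac Rz\ge\frac1B,\qquad P(Z)\le-\frac1B.\tag{7}$$

The last condition says that the survey extends past the maximum. For $k=0$, no derivative of the density or expansion rate is constrained.

The source redshifts $z_1<\dots<z_\nu$ form a Poisson process of intensity $m/\mu$. The mass per source may evolve, but is known and satisfies $1/(BN)\le\mu(z)\le B/N$. The expected number of sources is then of order $N$.

Each source has a measured distance $Y_i=R(z_i)e^{\sigma\xi_i}$. The $\xi_i$ are independent standard normal variables and $\sigma>0$ is known, so the errors in magnitude are Gaussian. Write $\mu_i=\mu(z_i)$, $u_i=1+z_i$ and

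$$Y_{i,q}=Y_i^q\,e^{-q^2\sigma^2/2},$$

which has conditional mean $R(z_i)^q$.

Positive constants $c,C$ may depend on $k,B,Z,\Lambda,\sigma$, but never on $N$. By (2), (7) and Gronwall's inequality, $R$, $P$ and their first $k+1$ derivatives are bounded uniformly over $\mathcal C_k$. Also $P'\le-z/B^2$. It follows that, for some uniform $c_0>0$,

$$cz^2\le m\le Cz^2,\qquad c\le z_m\le Z-c,\qquad |P(z)|\ge c_0|z-z_m|.\tag{8}$$

### 3.2 Passing through the maximum in $R$

In (4) we would like to put $f=R'/P$ and integrate by parts, but the zero of $P$ prevents this. We therefore remove a window of half-width $h$ about an estimate $z_*$ of $z_m$, and transfer its weight to neighbouring redshifts.

Fix the following smooth functions:

- an even $\chi$ with $0\le\chi\le1$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$;
- functions $\beta_j$ supported in $[1,2]$, with $\int s^i\beta_j\,ds=\delta_{ij}$ for $0\le i,j<k$;
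- a step $\Theta$, equal to 1 for $s\le0$ and 0 for $s\ge1$, with $\int_0^1s^j\Theta\,ds=0$ for $0\le j<k$.

These exist because monomials are linearly independent on every interval.

For an output redshift $z$, let $K_0(y)=\Theta((y-z)/h)$ if $z\le Z/2$, and $K_0(y)=1-\Theta((z-y)/h)$ otherwise. With $s=(y-z_*)/h$, put

$$K(y)=K_0(y)[1-\chi(s)]+\sum_{j<k}\beta_j(s)\int v^j\chi(v)K_0(z_*+hv)\,dv.\tag{9}$$

Suppose that $2h<z_*<Z-2h$. Then $K$ vanishes at $Z$ and for $|y-z_*|\le h$. Its derivative is supported within $2h$ of $z$ or $z_*$, and $|K^{(j)}|\le Ch^{-j}$ for $j\le2$.

Each of $K_0-1_{[0,z]}$ and $K-K_0$ is bounded, is supported on an interval of length at most $4h$, and annihilates polynomials of degree less than $k$. Taylor's theorem therefore gives

$$\left|\int_0^ZK\psi\,dy-\int_0^z\psi\,dy\right|\le Ch^{k+1}\sup|\psi^{(k)}|,\tag{10}$$

and the same bound for $K_0$.

### 3.3 The steps of the procedure

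(i) Form the running sums

$$\tilde P(y)=1-\sum_{z_i\le y}\mu_iu_iY_{i,-1},\qquad \tilde T(y)=\sum_{z_i\le y}\frac{\mu_i}{u_i}.$$

Put $P_0=1$, $P_i=\tilde P(z_i)$ and $z_{\nu+1}=Z$. Let $z_*$ be the first $z_i$ with $P_i\le0$.

(ii) For $q=1,3$, estimate $R(z)^q$ by

$$\tilde R_q=-\sum_iY_{i,q}\,[K_0(z_{i+1})-K_0(z_i)].$$

(iii) For the weights $w=K$ and $w=uK$, form

$$S_q[w]=-\sum_i\left\{\frac{Y_{i,q}\,[w(z_{i+1})-w(z_i)]}{P_i}+\frac{\mu_iu_i\,w(z_i)\,Y_{i,q-1}}{P_{i-1}P_i}\right\}.\tag{11}$$

This estimates $\int w\,qR^{q-1}f\,dy$.

(iv) Set

$$\tilde r=S_1[uK],\qquad \tilde V=S_1[K]-\frac\Lambda3S_3[K]-\tilde T.$$

Insert $\tilde R_1,\tilde R_3,\tilde P,\tilde V$ in (3) to estimate $M$, $RW$ and $RU$.

(v) On an interval that avoids the horizon, estimate (5) directly by

$$Q(z_a,z_b)=\sum_{z_a<z_i\le z_b}\mu_i\left(\frac1{u_i}+\frac{u_i(1-\Lambda Y_{i,2}/3)}{P_{i-1}P_i}\right).\tag{12}$$

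Each output is clipped to a fixed bounded interval containing all the values it can take in $\mathcal C_k$. If a step is undefined, or if a step using $K$ has $z_*\notin(2h,Z-2h)$, any value in that interval is returned.

The procedure needs no bins, series or matching points, and no separate treatment of the origin. The denominator $P_{i-1}P_i$ makes the integration by parts exact for the discrete catalogue. As a result, the large errors that a misplaced horizon causes in the two terms of (11) cancel.

## 4. Accuracy of the reconstruction

### 4.1 Error bounds

Write $\|X\|=(\mathbb EX^2)^{1/2}$. The following is proved in Appendices A and B.

**Theorem 1.** *Let $X$ be any of $r,R,M,RW,RU$, and fix $d>0$. For large $N$ the following hold uniformly over $\mathcal C_k$, with constants in (b) and (c) also depending on $d$.*

*(a) With $h=N^{-1/(2k+5)}$,*

$$\Big\|\sup_{0\le z\le Z}|\tilde X(z)-X(z)|\Big\|\le CN^{-(k+1)/(2k+5)}.$$

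*(b) With $h=N^{-1/(2k+3)}$ and $z\le z_m-d$,*

$$\|\tilde X(z)-X(z)\|\le CN^{-(k+1)/(2k+3)}.$$

*(c) If $[z_a,z_b]$ is at distance at least $d$ from $z_m$, then $Q(z_a,z_b)$ estimates (5) with rms error at most $CN^{-1/2}$. For $z\le z_m-d$, the quantity $\frac12\tilde P(z)Q(0,z)$ estimates $M(z)$ with rms error at most $CN^{-1/2}$.*

For $z\ge d$ we may divide by $R$, so $W$ and $E$ obey (a) and (b) there. For a shell that has expanded ever since the bang,

$$t_0-t_B=r+\int_0^R\frac{\sqrt v\,dv}{\sqrt{2M+(W^2-1)v+\Lambda v^3/3}}.$$

Wherever the cubic is bounded away from zero on $[0,R]$, this is a locally Lipschitz function of $(r,R,M,W)$. Its clipped estimate then obeys the same bounds. Thus all three LTB functions are recovered.

### 4.2 Limits on any procedure

The slower rate in (a) cannot be avoided. A bump in $f$ of height $h^k$ and width $h$ adds affine length of order $h^{k+1}$. If it sits at the horizon, where $P=O(h)$, it changes $R$ locally by only $O(h^{k+2})$. The roughly $Nh$ sources there cannot detect it once $Nh^{2k+5}$ is small. Yet it excites the mode (6) at all larger redshifts. Appendix C turns this into a proof.

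**Theorem 2.** *Fix a model that satisfies (7) strictly, and a redshift $z\in(0,Z)$. Let $X$ and $\alpha$ be given by a row of table 1. There is $c>0$ such that, for every large $N$, there is a second model in $\mathcal C_k$ with the following property. Every estimator of $X(z)$ has rms error at least $cN^{-\alpha}$ in one of the two models.*

**Table 1.** Optimal exponents. Conditions refer to the fixed model, and $R_m=R(z_m)$.

| Region | $X$ | Condition | $\alpha$ | $k=0$ | $k=2$ |
|---|---|---|---|---|---|
| $z<z_m$ | $M$ | none | $1/2$ | $1/2$ | $1/2$ |
| $z<z_m$ | $r,\ W$ | for $W$: $3M\ne\Lambda R^3$ at $z$ | $\frac{k+1}{2k+3}$ | $1/3$ | $3/7$ |
| $z>z_m$ | $r,\ M,\ W$ | for $M,W$: $\Lambda R_m^2\ne1$ | $\frac{k+1}{2k+5}$ | $1/5$ | $1/3$ |

Theorem 1 attains every entry. The conditions always hold when $\Lambda=0$, the case treated in [4, 5]. The fixed model may be homogeneous, so the theorem also limits any verification of homogeneity from these data. It applies to Bayesian methods as well.

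## 5. Models without symmetry

### 5.1 The exact solution along a ray

Consider any dust spacetime, with any $\Lambda$. Take a past-directed ray from a comoving observer on which $\rho>0$, $dz/d\lambda>0$ and there are no conjugate points.

Write the metric of the cross-sections of the cone as $R^2\gamma_{AB}$, where $\gamma$ has the determinant of the unit sphere metric. With ideal data, image sizes and distortions give $R(z)$ and $\gamma(z)$ [2]. Let $m=4\pi\mu n$ now refer to the chosen direction.

The focusing equation [18] is

$$\frac{d^2R}{d\lambda^2}=-(4\pi\rho u^2+\Sigma^2)R,\qquad \Sigma^2=\tfrac18\mathrm{tr}\,[(\gamma^{-1}\partial_\lambda\gamma)^2].$$

Since $m=4\pi\rho R^2uf$, it becomes

$$R'=fP,\qquad P'=-a-\frac bf,\qquad R(0)=0,\quad P(0)=1,\tag{13}$$

with the observable coefficients

$$a=\frac{um}R,\qquad b=\frac R8\,\mathrm{tr}\,[(\gamma^{-1}\gamma')^2].$$

Finding $f$ gives the density, and gives the metric of the cross-sections as a function of the affine parameter.

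**Theorem 3.** *Let $R,a,b$ be smooth on $[0,Z]$, with $R(0)=0$, $b\ge0$, and $R,a>0$ for $z>0$. Suppose that $R'>0$ on $[0,z_m)$ and $R'<0$ on $(z_m,Z]$, where $0<z_m<Z$. Then (13) has a solution with continuous positive $f$ if and only if*

$$R''(z_m)<-b(z_m)\qquad\text{and}\qquad\int_0^{z_m}a(y)\exp\left(\int_0^y\frac b{R'}\right)dy=1.\tag{14}$$

*The solution is unique and smooth. On both sides of the maximum it is given by*

$$P(z)=\int_z^{z_m}a(y)\exp\left(\int_z^y\frac b{R'}\right)dy,\qquad f=\frac{R'}P.\tag{15}$$

*Proof.* A solution has $P(z_m)=0$, so $R''=fP'=-(af+b)$ at $z_m$. This gives the first condition. It also gives

$$\kappa\equiv-\frac{b}{R''}\bigg|_{z_m}=\frac{\Sigma^2}{4\pi\rho u^2+\Sigma^2}\bigg|_{z_m}\in[0,1).\tag{16}$$

Put $x=z-z_m$. The function $b/R'+\kappa/x$ is smooth. Hence there is a smooth positive $\Phi$ such that

$$I=|x|^{-\kappa}\Phi,\qquad I(0)=1,\qquad I'/I=b/R'\quad(x\ne0).$$

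Substituting $1/f=P/R'$ in (13) gives $(IP)'=-aI$. Since $P=O(x)$ and $\kappa<1$, the product $IP$ tends to zero from both sides of $z_m$. Integrating from $z_m$ gives (15), and hence uniqueness. The requirement $P(0)=1$ is the second condition in (14).

Conversely, assume (14). Then $\kappa=-b/R''|_{z_m}$ lies in $[0,1)$, and (15) can be written

$$P(z)=-\frac{x}{\Phi(z)}\int_0^1s^{-\kappa}(a\Phi)(z_m+sx)\,ds.$$

Both $-P/x$ and $-R'/x$ are smooth and positive, and therefore so is $f$. Equations (13) hold for $x\ne0$, and at $x=0$ by continuity. ∎

For $b=0$, (14) is the condition of [3, 9]. In general it is a sum rule linking counts, distances and distortions in each direction on the sky. Since $a\propto\mu$, it fixes the overall normalisation of the mass per source in that direction, with no assumption about symmetry or $\Lambda$.

### 5.2 Sensitivity to errors in the data

The number $\kappa$ in (16) is the share of the focusing at the maximum that is due to shear. Appendix D shows that it controls the stability of the inversion.

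**Theorem 4.** *Fix a solution as in Theorem 3 and an integer $k\ge1$. Choose $B$ so that $f>1/B$ and $|f^{(j)}|<B$ for $j\le k$. Consider the smooth solutions of (13), marked by a bar, for which $\bar f$ obeys the same bounds and*

$$|\bar R-R|,\ |\bar a-a|,\ |\bar b-b|\le\varepsilon\quad\text{on }[0,Z].$$

*For small $\varepsilon$, all of them satisfy*

$$\sup_{[0,Z]}|\bar\lambda-\lambda|\le C\varepsilon^\theta,\qquad \theta=\frac{k+1-\kappa}{k+2}.\tag{17}$$

*For each fixed $z>z_m$, one of them has $|\bar\lambda(z)-\lambda(z)|\ge c\,\varepsilon^\theta$. The constants may depend on the fixed solution, and $c$ also on $z$.*

Shear at the maximum therefore makes the inversion strictly less stable. The sharpness statement concerns solutions of the cone equations (13). We do not claim to construct a four-dimensional development for the perturbed data.

## 6. Conclusion

The LTB functions can be recovered from a discrete, noisy catalogue by explicit sums, at the best possible rate on each side of the apparent horizon. The deterioration reported beyond the horizon is real. It is carried by the single mode (6), and its size is given in table 1. Up to that mode, the mass profile beyond the horizon is still measurable to order $N^{-1/2}$. Without symmetry, the maximum can also be crossed exactly, subject to the sum rule (14).

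Our results are asymptotic, and we report no numerical tests. They assume exact redshifts that increase along the ray, known source properties and, in sections 3 and 4, Poisson sampling. They bound the LTB functions themselves rather than their radial derivatives. Peculiar velocities, a data-driven choice of $h$, and the statistics of the full metric without symmetry remain to be treated.

The lower bounds concern distances and counts alone. The perturbation responsible for the loss is a narrow feature in $H_\parallel$ at $z_m$. This suggests that independent measurements of the expansion rate near that redshift would be especially useful.

## Appendix A. Fluctuations of the catalogue sums

For $q=1,3$, let $\mathcal Y_q$ equal $Y_{i,q}$ on $[z_i,z_{i+1})$ and 0 on $[0,z_1)$. Define

$$p=\tilde P-P,\qquad \eta_q(y)=\int_0^y(\mathcal Y_q-R^q),\qquad \zeta_q(y)=\sum_{z_i\le y}\mu_iu_i\,[Y_{i,q-1}-R(z_i)^qY_{i,-1}].$$

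Write $\mathrm{osc}_JA=\sup_JA-\inf_JA$. We show that, for every fixed interval $J\subset[0,Z]$,

$$\|\mathrm{osc}_JA\|\le C\sqrt{|J|/N},\qquad A=p,\ \tilde T-T,\ \zeta_q,\ \eta_q.\tag{A1}$$

The first three are centred Poisson sums, and hence martingales in $y$. The increment of $p$ over $J$ has variance $e^{\sigma^2}\int_J\mu u^2m/R^2\le C|J|/N$, because $m/R^2=g/u$ is bounded even at the origin. The jumps of $\tilde T$ and $\zeta_q$ have second moments at most $C/N^2$ and occur at a rate at most $CN$. Doob's $L^2$ maximal inequality gives (A1) in these cases.

For $\eta_q$, let $\ell(y)$ be the distance from $y$ back to the preceding source, or to 0 if there is none. By (8), $\Pr(\ell(y)>s)\le\exp(-cNy^2s)$ for $s\le y$. Therefore

$$\mathbb E\,\ell(y)\le\frac C{Ny^2},\qquad \int_0^Z\mathbb E\,\ell^2\,dy\le C\int_0^Z\min\left(y^2,\frac1{N^2y^4}\right)dy\le\frac CN.$$

On $[z_i,z_{i+1})$, split $\mathcal Y_q-R^q$ into $R(z_i)^q-R(y)^q$ and $Y_{i,q}-R(z_i)^q$. On $[0,z_1)$ only the first kind of term occurs, since $R(0)=0$.

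The first part is bounded by $C\ell$. By the Cauchy–Schwarz inequality, its contribution to the mean square oscillation is at most $C|J|/N$.

Given the redshifts, the terms of the second part are independent and centred, with variances at most $Cz_i^2$. Their integral is piecewise linear, so its extrema are partial sums. By Doob's inequality, its conditional mean square oscillation is at most

$$C\sum_iz_i^2\,\big|J\cap[z_i,z_{i+1})\big|^2\le C\int_Jy^2\ell(y)\,dy.$$

The expectation of this is at most $C|J|/N$, which proves (A1).

## Appendix B. Proof of the error bounds

Let $\tilde P_-$ denote the left limit of $\tilde P$. By the definitions,

$$\frac{\mu_iu_iY_{i,q-1}}{P_{i-1}P_i}=R(z_i)^q\left(\frac1{P_i}-\frac1{P_{i-1}}\right)+\frac{\zeta_q(z_i)-\zeta_q(z_i-)}{P_{i-1}P_i}.\tag{B1}$$

Hence (11) reads

$$S_q[w]=-\int R^q\,d\!\left(\frac w{\tilde P}\right)-\int\frac{w'}{\tilde P}\,d\eta_q-\int\frac{w\,d\zeta_q}{\tilde P\tilde P_-}.$$

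Integrate the first term by parts, using $R(0)=w(Z)=0$. Put $\psi_q=qR^{q-1}f$, so that $(R^q)'=\psi_qP$. We obtain the exact identity

$$S_q[w]-\int w\psi_q\,dy=-\int\frac{w\psi_q\,p}{\tilde P}\,dy-\int\frac{w'}{\tilde P}\,d\eta_q-\int\frac{w\,d\zeta_q}{\tilde P\tilde P_-}.\tag{B2}$$

We bound the last two terms by summation by parts:

$$\left|\int_Jv\,dA\right|\le|v|_J\,\mathrm{osc}_JA,\qquad |v|_J=\sup_J|v|+(\text{total variation of }v\text{ on }J).\tag{B3}$$

This holds for each realisation, so the dependence of the weights on the catalogue causes no difficulty.

**Part (a).** Let $\mathcal G$ be the event $\sup|p|\le c_0h/4$. By (A1) and Chebyshev's inequality, its complement has probability at most $C/(Nh^2)$. Because the outputs are clipped, the complement contributes at most $CN^{-1/2}h^{-1}$ to the rms error.

On $\mathcal G$, (8) gives $|z_*-z_m|\le h/4$. For $|y-z_*|\ge h$ we then have

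$$|y-z_m|\ge\tfrac34h,\qquad |\tilde P(y)|,\ |\tilde P_-(y)|\ge\tfrac23c_0|y-z_m|.$$

Divide $[0,Z]$ into the deterministic cells $J_j=[z_m+jh,\,z_m+(j+1)h]\cap[0,Z]$. Put $\langle j\rangle=1+|j|$, and let $\omega_j$ be the sum of the oscillations of $\eta_1,\eta_3,\zeta_1,\zeta_3$ on $J_j$. By (A1), $\|\omega_j\|\le C\sqrt{h/N}$.

On the part of $J_j$ outside the removed window, $\tilde P$ is monotone, of one sign, and of magnitude at least $c\langle j\rangle h$. Also $\langle j\rangle h\le C$. Therefore, uniformly in the output redshift,

$$\left|\frac w{\tilde P\tilde P_-}\right|_{J_j}+\left|\frac K{\tilde P}\right|_{J_j}\le\frac C{\langle j\rangle^2h^2},\qquad \left|\frac{K'}{\tilde P}\right|_{J_j}+\left|\frac{uK'}{\tilde P}\right|_{J_j}+|K_0'|_{J_j}\le\frac C{\langle j\rangle h^2}.$$

The weights in the second group vanish on all but a bounded number of cells. Since $w'$ is $K'$ or $uK'+K$, the right side of (B2) is bounded, for all $z$ at once, by

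$$\frac Ch\sup|p|+\frac C{h^2}\left(\sum_j\frac{\omega_j^2}{\langle j\rangle^2}\right)^{1/2}+\frac C{h^2}\sum_j\frac{\omega_j}{\langle j\rangle^2}.\tag{B4}$$

As $\sum\langle j\rangle^{-2}$ converges, (B4) has rms size at most $CN^{-1/2}h^{-3/2}$. By (10), applied to $\psi_q$ and $u\psi_1$, the integrals $\int w\psi_q$ differ from those required in (4) by $O(h^{k+1})$.

Similarly,

$$\tilde R_q=\int K_0\,(R^q)'\,dy-\int K_0'\,d\eta_q.\tag{B5}$$

The first term is $R(z)^q+O(h^{k+1})$, and the second is bounded by (B4). Finally, the suprema of $|p|$ and $|\tilde T-T|$ have rms size $O(N^{-1/2})$, and $\tilde P$ is bounded on $\mathcal G$.

By (3), every output therefore has uniform rms error at most $C(h^{k+1}+N^{-1/2}h^{-3/2})$. Taking $h=N^{-1/(2k+5)}$ proves (a).

**Part (b).** We may assume that $d$ is small. Use the event $\sup|p|\le c_0d/4$, whose complement has probability at most $C/N$. On this event, for $h<d/4$, we have $K=K_0$ and $\tilde P\ge c$ on the support of $K$.

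Apply (B3) in (B2) and (B5). For terms containing $K_0'$, take $J$ to be the fixed interval of length $h$ that supports $K_0'$. These contribute at most $Ch^{-1}\sqrt{h/N}$. For the other terms take $J=[0,Z]$. They contribute $O(N^{-1/2})$, as do the terms in $p$ and $\tilde T-T$. With (10), the rms error is at most $C(h^{k+1}+(Nh)^{-1/2})$, which proves (b).

**Part (c).** Use the same event, and put $D=R-\Lambda R^3/3$. By (B1), with all terms taken over $(z_a,z_b]$,

$$Q=[\tilde T]+\int D\,d(1/\tilde P)+\int\frac{d(\zeta_1-\Lambda\zeta_3/3)}{\tilde P\tilde P_-}.$$

The right side of (5) is $[T]+\int D\,d(1/P)$. After integration by parts, the two integrals of $D$ differ by at most $C\sup|p|$. The remaining terms are controlled by (A1) and (B3). This proves the bound for $Q$, and multiplication by $\tilde P/2$ gives the bound for $M$. ∎

## Appendix C. Proof of the lower bounds

We use the following two-point bound [15, chapter 2]. Suppose that two probability laws have Kullback–Leibler divergence $\mathcal K\le1$, and that a parameter differs between them by $\delta X$. Then, under one of the laws, any given estimator errs by at least $|\delta X|/2$ with probability at least $1/(4e)$.

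Mark the second model by a bar, and write $\delta f=\bar f-f$, and so on. All our perturbations vanish on a fixed neighbourhood of the origin. For the marked Poisson catalogues,

$$\mathcal K=\int_0^Z\left[\bar m\ln\frac{\bar m}m-\bar m+m+\frac{\bar m}{2\sigma^2}\ln^2\frac{\bar R}R\right]\frac{dy}\mu\le CN\int_0^Z(\delta R^2+\delta g^2)\,dy.\tag{C1}$$

Below, $\epsilon>0$ is a small fixed number. Each perturbation has derivatives up to order $k$ of size $O(\epsilon)$. Hence (7) and $W>0$ persist, and section 2.2 provides a model in $\mathcal C_k$.

Suppose first that $\delta g=0$, and put $F(y)=\int_0^yP\,\delta f$. By (2), $(\delta R-F)'=\bar f\,\delta P$ and $\delta P'=-g\,\delta R$. Gronwall's inequality and (4) give

$$\sup|\delta R-F|+\sup|\delta P|+\sup_y\left|\delta V-\int_0^y(1-\Lambda R^2)\,\delta f\right|\le C\int_0^Z|F|.\tag{C2}$$

**Beyond the horizon.** Take

$$\delta f=\epsilon h^k\chi\!\left(\frac{y-z_m}h\right),\qquad h=N^{-1/(2k+5)}.$$

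On the support of $\delta f$ we have $F=O(\epsilon h^{k+2})$. Past it, $F=O(\epsilon h^{k+3})$, because $\chi$ is even and $P=P'(z_m)(y-z_m)+O(h^2)$ on the support. Thus $\int|F|=O(\epsilon h^{k+3})$. By (C1) and (C2), $\mathcal K\le C\epsilon^2Nh^{2k+5}\le1$.

Put $\Delta=\epsilon h^{k+1}\int\chi$. At a fixed $z>z_m$, equations (3), (4) and (C2) give, up to $O(h^{k+2})$,

$$\delta r=(1+z_m)\Delta,\qquad \delta M=-\frac P2(1-\Lambda R_m^2)\Delta,\qquad \delta W=\frac u{2R}(1-\Lambda R_m^2)\Delta.$$

This proves the last row of table 1.

**Inside the horizon: $r$ and $W$.** Take

$$\delta f=\epsilon h^k\chi'\!\left(\frac{y-z}h\right),\qquad h=N^{-1/(2k+3)}.$$

Now $F=O(\epsilon h^{k+1})$ on the support. Past it, $F=O(\epsilon h^{k+2})$, since $\int\chi'=0$. Hence $\mathcal K\le C\epsilon^2Nh^{2k+3}\le1$.

Put $\Delta=\epsilon h^{k+1}$. At $z$, up to $O(h^{k+2})$, we have $\delta r=u\Delta$, $\delta R=P\Delta$, $\delta P=0$ and $\delta V=(1-\Lambda R^2)\Delta$. To the same accuracy, (3) gives

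$$\delta W=\frac u{2R}\left(1-\Lambda R^2-\frac{PV}R\right)\Delta=u\left(\frac M{R^2}-\frac{\Lambda R}3\right)\Delta.$$

This proves the middle row.

**Inside the horizon: $M$.** Take $\delta f=0$ and $\delta g=A\chi((y-z)/h_0)$, with $A=\epsilon N^{-1/2}$ and $h_0$ small but fixed. By Gronwall's inequality, (3) and (4), the changes in $R,P,V,W$ are $O(Ah_0)$. They vanish for $y<z-2h_0$. Thus $\mathcal K\le C\epsilon^2\le1$, and $\delta m=R^2\delta g/u+O(Ah_0)$. Integrating $M'=mW$ gives

$$\delta M(z)=Ah_0\,\frac{R^2W}u\int_{-2}^0\chi+O(Ah_0^2).$$

For small $h_0$ this is at least $cN^{-1/2}$, which proves the first row. ∎

## Appendix D. The stability exponent with shear

Put $h=\varepsilon^{1/(k+2)}$ and $x=z-z_m$, and let $I$ be the integrating factor of the fixed solution. Subtracting the two copies of (13) gives

$$\delta R'=P\,\delta f+\bar f\,\delta P,\qquad \delta P'=\varphi+\frac{b\,\delta f}{f\bar f},\tag{D1}$$

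where $\varphi=-\delta a-\delta b/\bar f=O(\varepsilon)$. Eliminating $\delta f$ yields the exact relation

$$(I\,\delta P)'=I\varphi+\frac{I'}{\bar f}\,\delta R'.\tag{D2}$$

**Upper bound.** Integrate the last term of (D2) by parts, using $|\bar f'|\le B$ and $|I^{(j)}|\le C|x|^{-\kappa-j}$. Over any interval on which $|x|\ge h$, the product $I\,\delta P$ changes by at most $C\varepsilon h^{-1-\kappa}$. Since $\delta P(0)=0$, we have for $x\le-h$

$$|\delta P|\le C\varepsilon h^{-1-\kappa}|x|^\kappa.\tag{D3}$$

If $\kappa=0$, then $I$ is smooth and (D2) holds across $z_m$. The same argument then gives the stronger bound $|\delta P|\le C\varepsilon$ on all of $[0,Z]$.

Now divide the first equation of (D1) by $P$ and integrate by parts. Over any interval on which $|x|\ge h$,

$$\big|[\delta\lambda]\big|\le\frac{C\varepsilon}h+C\int\frac{|\delta P|}{|x|}\,dx.\tag{D4}$$

In particular, $\delta\lambda$ varies by at most $C\varepsilon/h=Ch^{k+1}$ on $-2h\le x\le-h$.

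The $(k+1)$th derivative of $\delta\lambda$ is bounded by $2B$. So the degree $k$ Taylor polynomial of $\delta\lambda-\delta\lambda(z_m-h)$ about $x=-h$ is also $O(h^{k+1})$ on that interval. Rescale by $h$ and use the equivalence of norms on polynomials of degree $k$. The derivative of this polynomial is then $O(h^k)$ on $|x|\le2h$. It differs from $\delta f$ by $O(h^k)$, so $|\delta f|\le Ch^k$ there.

By (D1), $\delta\lambda$ and $\delta P$ therefore change by only $O(h^{k+1})$ across $|x|\le h$. Thus (D3) holds at $x=h$, and hence for all $x\ge h$.

Finally, insert in (D4) the bound (D3) if $\kappa>0$, or $|\delta P|\le C\varepsilon$ if $\kappa=0$. In both cases

$$\sup|\delta\lambda|\le C\varepsilon h^{-1-\kappa}=C\varepsilon^\theta.$$

**Sharpness.** Keep $\bar a=a$ and $\bar b=b$, and let $\epsilon>0$ be small and fixed.

If $\kappa=0$, take $\delta f=\epsilon h^k\chi(x/h)$. Both $b$ and $P$ are $O(h)$ on its support. Then (D1) gives $\delta P,\delta R=O(\epsilon h^{k+2})$, so $|\delta R|\le\varepsilon$. Beyond the support, $\delta\lambda=\epsilon h^{k+1}\int\chi$, as required.

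If $\kappa>0$, then $b>0$ near $z_m$. Let $\chi_+(s)$ equal $1-\chi(s)$ for $s>0$ and 0 otherwise. Define

$$\delta P=\frac{\epsilon h^{k+1-\kappa}\chi_+(x/h)}I,\qquad \frac1{\bar f}=\frac1f+\frac{\delta P}{R'}-\frac{\epsilon h^{k-\kappa}\chi_+'(x/h)}{bI},\qquad \bar R=\int_0^z\bar f\bar P,$$

where the term containing $\chi_+'$ is zero outside $h\le x\le2h$. Since $I'/I=b/R'$, these functions solve (13).

The perturbation of $1/f$ vanishes for $x\le h$. For $x\ge h$, its $j$th derivative is at most $C\epsilon h^{k+1-\kappa}x^{\kappa-1-j}\le C\epsilon h^{k-j}$. Hence $\bar f$ obeys the required bounds.

For $x\ge2h$ we have $1/\bar f=\bar P/R'$, so $\delta R'=0$ exactly. For $h\le x\le2h$, (D1) gives $\delta R'=O(\epsilon h^{k+1})$. Thus $|\delta R|\le C\epsilon h^{k+2}\le\varepsilon$.

The interval $h\le x\le2h$ contributes $O(h^{k+1})$ to $\delta\lambda$. For $x\ge2h$,

$$\delta f=-\frac{f\bar f\,\delta P}{R'}\ge c\,h^{k+1-\kappa}x^{\kappa-1}.$$

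At any fixed $z>z_m$ it follows that $\delta\lambda\ge c\,h^{k+1-\kappa}=c\,\varepsilon^\theta$ for small $\varepsilon$. ∎
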